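# Full solution spaces of multidimensional PDEs integrated by the characteristics method and the Hopf–Cole transformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zenchuk's algorithm turns solutions of first-order linear PDEs into particular solutions of multidimensional nonlinear systems. We extend it to commuting linear operators of arbitrary order and prove that it is complete: every regular solution of the nonlinear system comes from exactly one solution of the linear system. In particular, Zenchuk's own systems have a full solution space. Higher-order operators give viscous and dispersive systems that are solved without any lower-dimensional nonlinear PDE. One of them describes flows with vorticity, and we solve its Cauchy problem explicitly. We also show that the original algorithm does not solve the scalar multidimensional Burgers and Korteweg–de Vries equations.

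## 1 Introduction

The characteristics method and the Hopf–Cole transformation [2] were combined by Zenchuk [1] in the following way. Let a column $F(\lambda,x,t)$ with $N_1$ entries, $\lambda\in\mathbb R^K$, $x\in\mathbb R^N$, solve

$$F_{t_m}=V^{(m)}(\lambda)\cdot\partial_xF+\Gamma^{(m)}(\lambda)F,\qquad m=1,\dots,M.\tag{1}$$

Let an invertible matrix $W(x,t)$ and fields $u=(u^{(1)},\dots,u^{(K)})$ satisfy

$$W\bar F=\eta(u),\qquad W\overline{F_{\lambda_i}}=\eta^{(i)}(x,t)+\eta_{u^{(i)}}(u),\tag{2}$$

where the bar means the substitution $\lambda=u(x,t)$. Put $L^{(m)}=\partial_{t_m}-V^{(m)}(u)\cdot\partial_x$ and $J_{mi}=L^{(m)}u^{(i)}$. The theorem of [1] states that

$$(L^{(m)}W)W^{-1}\eta+\sum_iJ_{mi}\eta^{(i)}+\Gamma^{(m)}(u)\eta=0.\tag{3}$$

In [1], $F$ may have several columns. They decouple, and our theorems apply to each of them.

These systems are called partially integrable in [1] for two reasons. Only part of the solution space is obtained, and a lower-dimensional nonlinear PDE remains to be solved. The second restriction is also present in [3], and the later papers [4] give particular solutions only.

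The deformation algorithm of [5–7] lifts integrable equations to higher dimensions by replacing derivatives with field-dependent vector fields. There are fewer such fields than space variables, so dissipation acts only in some directions. Linearization by changes of independent variables or by extra dimensions is an older idea [8, 9].

We remove the first restriction for the systems (3) and for their analogues of arbitrary order. We remove the second for new viscous and dispersive systems. The analytic tool is the classical Cauchy–Kovalevskaya–Kashiwara theorem [10].

Let $z$ collect the independent variables. Let $Q_1,\dots,Q_M$ ($M\ge K$) be commuting scalar linear differential operators in $(\lambda,z)$, of orders $n_m\ge1$. We replace (1) by

$$Q_mF=0,\qquad m=1,\dots,M.\tag{4}$$

We work near a fixed point. All functions are real analytic, but if $n_1=\dots=n_K=1$ they need only be $C^\infty$.

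Given $u(z)$, put $\mu=\lambda-u(z)$. The $z_j$-derivative at fixed $\mu$ is $D_j=\partial_{z_j}+\sum_iu^{(i)}_{z_j}\partial_{\lambda_i}$. Operators $\sum c_\alpha(\lambda,z)D^\alpha$ are called *tangential*.

Let $\pi_m(\zeta)$ be the principal symbol of $Q_m$ at the fixed point, evaluated on the covector $\sum\zeta_i\,d\mu_i$. We call $u$ *regular* if $\pi_1,\dots,\pi_K$ have no common zero in $\mathbb C^K\setminus\{0\}$. These polynomials then form a homogeneous system of parameters. Hence $\mathbb C[\zeta]$ is a free module over $\mathbb C[\pi_1,\dots,\pi_K]$, with a basis of $n_1\cdots n_K$ monomials $\zeta^b$, $b\in\mathcal B$.

**Lemma.** *If $u$ is regular, every linear differential operator $A$ can be written as*

$$A=\sum_{b\in\mathcal B}A_b\,\partial_\lambda^b+\sum_{m\le K}C_mQ_m,$$

*where the $C_m$ are differential operators and the $A_b$ are unique tangential operators.*

*Proof.* Let $\xi$ be dual to $z$ in the coordinates $(\mu,z)$, and let $\hat q_m(\zeta,\xi)$ be the principal symbol of $Q_m$. The products $\xi^\alpha\zeta^b\pi^c$, with $b\in\mathcal B$ and $c\in\mathbb N^K$, form a basis of the polynomials in $(\zeta,\xi)$.

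At the fixed point, replacing $\pi$ by $\hat q$ only adds terms of higher degree in $\xi$. So in each total degree the products $\xi^\alpha\zeta^b\hat q^{\,c}$ form a basis at this point, and therefore near it. By induction on the order, the operators $D^\alpha\partial_\lambda^bQ_1^{c_1}\cdots Q_K^{c_K}$ form a basis of all differential operators over the germs of functions.

Since the $Q_m$ commute, right multiplication by $Q_m$ raises $c_m$ by one. Thus the operators $\sum C_mQ_m$ are exactly the span of the basis elements with $c\ne0$. $\Box$

For a collection $\boldsymbol\phi=(\phi^b(z))_{b\in\mathcal B}$, put $A^\flat\boldsymbol\phi=\sum_b\bar A_b\phi^b$. Here $\bar A_b$ is $A_b$ with $\lambda=u(z)$ and with $\partial_{z_j}$ in place of $D_j$. The division in the Lemma is finite linear algebra. The coefficients of $A^\flat$ are therefore rational in the derivatives of $u$ and in the coefficients of $A$ and $Q_m$, together with their derivatives, at $\lambda=u$.

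Our main result is as follows.

**Theorem 1.** *Let $u$ be regular and $W$ invertible. Let $\mathcal A\supset\mathcal B$ be a finite set of multi-indices, let $\eta^a(z)$, $a\in\mathcal A$, be arbitrary columns, and put $\phi^a=W^{-1}\eta^a$. The nonlinear system*

$$\phi^a=(\partial_\lambda^a)^\flat\boldsymbol\phi\quad(a\in\mathcal A\setminus\mathcal B),\qquad(\partial_\lambda^bQ_m)^\flat\boldsymbol\phi=0\quad(b\in\mathcal B,\ m>K)\tag{5}$$

*holds if and only if some solution $F$ of (4) satisfies the algebraic system*

$$W\,\overline{\partial_\lambda^aF}=\eta^a,\qquad a\in\mathcal A.\tag{6}$$

*This solution $F$ is unique.*

*Proof.* We first show that for any $\boldsymbol\phi$ the problem

$$Q_1G=\dots=Q_KG=0,\qquad\overline{\partial_\lambda^bG}=\phi^b\quad(b\in\mathcal B)\tag{7}$$

has exactly one solution.

Suppose that $Q_m=X_m+c_m$ has first order for all $m\le K$. The vector fields $X_m$ commute, and by regularity they are transversal to the graph $\mu=0$. Take their flow times $s_m$ from the graph as coordinates, so that $X_m=\partial_{s_m}$. Commutativity also gives $c_m=\partial_{s_m}c$ for a function $c$ vanishing on the graph. The unique solution is $G=e^{-c}\phi^0$.

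For arbitrary orders we use the following theorem [10]. If a submanifold is noncharacteristic for a coherent $\mathcal D$-module $\mathcal M$, then restriction is a bijection from the germs of holomorphic solutions of $\mathcal M$ to those of the induced module.

Complexify and take $\mathcal M=\mathcal D/\sum_{m\le K}\mathcal DQ_m$. Regularity implies that the graph is noncharacteristic. By the Lemma, the induced module $\mathcal M/\sum\mu_i\mathcal M$ is free with basis $\partial_\lambda^b$, $b\in\mathcal B$. Its solutions are thus arbitrary collections $\boldsymbol\phi$. This proves the claim for (7). Real data give a real solution by uniqueness.

Any $F$ satisfying (4) and (6) must, entry by entry, be the solution of (7). Take this $F$. By the Lemma, $\overline{AF}=A^\flat\boldsymbol\phi$ for every $A$. So the remaining equations of (6) are equivalent to the first group in (5).

For $m>K$, commutativity shows that $Q_mF$ is annihilated by $Q_1,\dots,Q_K$. Its data in (7) are $(\partial_\lambda^bQ_m)^\flat\boldsymbol\phi$. By uniqueness, $Q_mF=0$ exactly when the second group in (5) holds. $\Box$

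**Remark 1.** For the operators (1) we have $\pi_m=-\sum_iJ_{mi}\zeta_i$ and $\mathcal B=\{0\}$. Up to renumbering the flows, regularity means $\operatorname{rank}J=K$. Choose $\mathcal A$ and $\eta^a$ so that (6) is (2), and put

$$\phi=W^{-1}\eta,\qquad\psi_i=W^{-1}(\eta^{(i)}+\eta_{u^{(i)}}).$$

Then $Q_m^\flat\phi=(L^{(m)}-\Gamma^{(m)})\phi-\sum_iJ_{mi}\partial_{\lambda_i}^\flat\phi$, and this vanishes identically for $m\le K$. Hence (5) is equivalent to

$$L^{(m)}\phi-\Gamma^{(m)}\phi=\sum_iJ_{mi}\psi_i,\qquad m=1,\dots,M.\tag{8}$$

Since $WL^{(m)}\phi=\sum_iJ_{mi}\eta_{u^{(i)}}-(L^{(m)}W)\phi$, equations (8) and (3) are equivalent, whatever the rank of $J$. Thus the first-order case of Theorem 1 is the theorem of [1] for regular $u$, together with its converse.

**Remark 2.** If $M=K+1$ and $N_1=|\mathcal A|$, then (5) consists of $N_1^2$ equations for the $N_1^2$ entries of $W$. For $K=1$ and $\mathcal A=\{0,\dots,n_1\}$, equation (6) reads $W\hat F=\hat\eta$, where $\hat F$ is the Wronskian matrix of $F$ in $\lambda$.

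As in [1], the system is closed by relations among $u$, $\eta^a$ and $W$. Adding the same relations to (5) and (6) preserves their equivalence. If these relations contain no derivatives, *every* regular solution is obtained by solving linear PDEs and then a non-differential system.

## 2 Nonlinear PDEs corresponding to first-order operators

For the system (3) we can also describe the non-regular solutions. The general solution of (1) is

$$F=e^{\sum t_m\Gamma^{(m)}(\lambda)}\,\mathcal F\Big(x+\sum t_mV^{(m)}(\lambda),\ \lambda\Big).\tag{9}$$

**Theorem 2.** *(a) Let the fields be smooth and let $J$ have constant rank near the point considered, as it does on an open dense set. Then (3) holds if and only if (2) holds for some $F$ of the form (9), with $\eta^{(i)}$ replaced by $\eta^{(i)}+\chi_i$, where $\sum_iJ_{mi}\chi_i=0$ for all $m$.*

*(b) Let all functions be analytic, and let the complex set $\{\operatorname{rank}J<K\}$ have codimension at least two. Then (3) implies (2), with no correction $\chi_i$, even at points where the rank drops.*

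*Proof.* By the chain rule, any $F$ of the form (9) satisfies (8) with $\bar F,\overline{F_{\lambda_i}}$ in place of $\phi,\psi_i$. If $\bar F=\phi$, then (8) is therefore equivalent to $\sum_iJ_{mi}\chi_i=0$, where $\chi_i=W(\overline{F_{\lambda_i}}-\psi_i)$. It remains to construct such an $F$ from (8).

Put $y=x+\sum t_mV^{(m)}(u)$, $\Theta=(y,u)$ and $\omega=dx+\sum V^{(m)}(u)\,dt_m$. For any function $h$,

$$dh=\partial_xh\cdot\omega+\sum_mL^{(m)}h\,dt_m.$$

The forms $(dy,du)$ have the same span as $(\omega,du)$, so $\operatorname{rank}d\Theta=N+\operatorname{rank}J$. By (8), the differential of $\tilde\phi=e^{-\sum t_m\Gamma^{(m)}(u)}\phi$ lies in this span.

In case (a), the constant rank theorem gives $\tilde\phi=\mathcal F\circ\Theta$, which means $\bar F=\phi$.

In case (b) we use a theorem of Moussu–Tougeron and Malgrange [11]. If the critical set of a holomorphic germ $\Theta=(\Theta_1,\dots,\Theta_r)$ has codimension at least two and $dh\wedge d\Theta_1\wedge\dots\wedge d\Theta_r=0$, then $h=\mathcal F\circ\Theta$ with $\mathcal F$ holomorphic. We apply it to each entry of $\tilde\phi$ and take the real part. The $\chi_i$ vanish where $\operatorname{rank}J=K$, hence everywhere. $\Box$

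In [1] one has $M=K+1$, and then two is the expected codimension in (b). It cannot be lowered. Take $K=N_1=1$ and $V=\Gamma=0$. Then $u=t_1^2$, $\phi=1+t_1^3$, $\psi=3t_1/2$ solve (8), but $\phi$ is not a function of $(x,u)$.

### 2.1 Solution space to the system with $N_1=2$

Let $K=1$, $M=2$, let $\eta=(\eta_1,\eta_2)^T$ be constant, and let

$$W=\begin{pmatrix}u&v\\p&q\end{pmatrix},\qquad\phi=(\phi_1,\phi_2)^T=W^{-1}\eta.$$

The closure used in [1] is $\eta^{(1)}=(\eta-\phi_1f)/f_1$, where $f=(f_1,f_2)^T$ is a given function of the fields and their derivatives. Where $\eta_1f_1\phi_1\det W\ne0$, equation (3) becomes

$$\begin{aligned}&L^{(m)}u+\frac{f_1\phi_2}{\eta_1}L^{(m)}v+\Gamma^{(m)}f_1=0,\\&L^{(m)}p+\frac{\phi_2}{\phi_1}L^{(m)}q+\frac{\phi_2(\phi_1f_2-\eta_2)}{\phi_1\eta_1}L^{(m)}v+\Gamma^{(m)}f_2=0,\qquad m=1,2.\end{aligned}\tag{10}$$

This is the principal example of [1]. Theorem 1 gives its general solution.

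**Corollary.** *Near a point where $L^{(1)}u$ or $L^{(2)}u$ is nonzero, $W$ solves (10) if and only if*

$$W\bar F=\eta,\qquad f_1W\overline{F_\lambda}=\eta-\bar F_1f,\tag{11}$$

*where $F$ is given by (9) with two arbitrary functions $\mathcal F_1,\mathcal F_2$ of $N+1$ variables.*

The solution space is therefore full, contrary to the conclusion of [1]. The functions $\mathcal F_\alpha$ were taken there without their last argument. Also, the count of four arbitrary functions made there does not allow for the equations with $m=2$, which constrain the data at $t_1=0$. If $L^{(2)}u\ne0$, these data determine $\mathcal F$ explicitly:

$$\mathcal F\big(x+t_2V^{(2)}(u),u\big)=e^{-t_2\Gamma^{(2)}(u)}W^{-1}\eta\quad\text{at }t_1=0.$$

There are also non-regular solutions, with $L^{(1)}u\equiv L^{(2)}u\equiv0$. Near $t=0$, equation (8) gives $u=u_0(y)$ and $\phi=e^{\sum t_m\Gamma^{(m)}(u)}\mathcal F(y)$, with $y$ as in the proof of Theorem 2. Where $\phi_2\ne0$, the field $p$ is an arbitrary function of all variables, and $v,q$ follow from $W\phi=\eta$.

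If $f$ contains no derivatives, (11) is non-differential, so (10) is completely integrable in both senses. If $f_1$ depends on $u$ and its $x$-derivatives and $F_2\neq0$, eliminating $v$ from (11) gives the reduced equation

$$f_1=R(u,x,t),\qquad R=\frac{\eta_1F_2}{F_2(\lambda F_1)_\lambda+(\eta_1-\lambda F_1)(F_2)_\lambda}.\tag{12}$$

For $t=0$ and $\mathcal F_2=1$ we get $R=\eta_1/(\lambda\mathcal F_1)_\lambda$. Away from $\lambda=0$, this is an arbitrary nonvanishing function of $(\lambda,x)$. So (12) has no special structure that would make it solvable in general.

### 2.2 Reduction to a single PDE

In [1], a formal multi-scale limit of (10) gives equations such as

$$u_t=V(u)\cdot\nabla u+Pu,\tag{13}$$

where $P=P(\partial_x)$ has constant coefficients. The multidimensional Burgers and Korteweg–de Vries (KdV) equations are the two examples. It is asked there whether this limit can be built into the algorithm so as to solve (13).

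The reduction can be made exactly, with no small parameter. Take

$$p=u\eta_2/\eta_1,\quad f_1=-Pu,\quad f_2=f_1\eta_2/\eta_1,\quad(V^{(1)},\Gamma^{(1)})=(V,1),\quad(V^{(2)},\Gamma^{(2)})=(0,0).$$

Then $\phi=(\eta_1/u,0)^T$, and (10) is equation (13) in $t=t_1$, together with $u_{t_2}=0$. By the Corollary, every solution of (13) with $u\,Pu\neq0$ has the form (11).

This does not solve (13), however. Uniqueness in (7) gives $F_2\equiv0$, so the first row of (11) reads

$$u\bar F_1=\eta_1,\qquad f_1\overline{(\lambda F_1)_\lambda}=\eta_1.$$

The first relation already determines $u$. Applying $L^{(1)}$ to it gives $\overline{(\lambda F_1)_\lambda}\,L^{(1)}u=-\eta_1$. The second relation is then (13) itself.

The other possibility is $F_2\ne0$, when $u$ is found from (12), that is, from $Pu=\rho(u,x,t)$. This also fails, for every choice of the arbitrary functions.

**Theorem 3.** *Let $P$ have order $n\ge2$ and principal symbol $P_n$. Suppose that $\ell(\xi)=V'(u_0)\cdot\xi\not\equiv0$ and that $P_n$ is not a multiple of $\ell^n$. For every smooth $\rho$, the common solutions of (13) and $Pu=\rho(u,x,t)$ satisfy a further equation $H=0$ of order $n$ in $x$. At each $(x,t)$, this equation fails on an open dense set of the $n$-jets with $u=u_0$ and $Pu=\rho$.*

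*Proof.* A common solution satisfies $u_t=V\cdot\nabla u+\rho$. Applying $\partial_t-V\cdot\nabla$ to $Pu=\rho$ gives

$$H:=[P,V(u)]\cdot\nabla u+P\big(\rho(u,x,t)\big)+V\cdot\rho_x-\rho_t-\rho\rho_u=0.$$

By the Leibniz rule, $H$ is affine in the $n$-th derivatives of $u$, with symbol

$$\ell(\xi)\,\nabla u\cdot\nabla_\xi P_n(\xi)+\big(\ell(\nabla u)+\rho_u\big)P_n(\xi).$$

Suppose this is a multiple of $P_n$ for every $\nabla u$. Then $\ell\,\nabla_\xi P_n=cP_n$ for a constant vector $c\neq0$. It follows that $P_n$ is a multiple of $(c\cdot\xi)^n$ and that $n\ell=c\cdot\xi$, which is excluded.

Hence, for $\nabla u$ outside a proper subspace, $H$ is a nonconstant affine function on the hyperplane $Pu=\rho$ of $n$-th derivatives. $\Box$

Thus the flow (13) never preserves the reduced equation. This covers the viscous example of [1], and its KdV example unless the dispersion is a multiple of $\partial_{x_1}^3$. The hypothesis on $P_n$ is needed, since the one-dimensional Burgers equation preserves $u_{xx}=0$.

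## 3 Nonlinear PDEs corresponding to higher-order operators

Theorem 1 lets us put viscosity and dispersion into the linear operators instead of the closure $f$. No reduced nonlinear PDE then appears.

**Example 1: viscous flow with vorticity.** The vector Hopf–Cole transformation solves $u_t+u\cdot\nabla u=\nu\Delta u$ only for potential flows [12]. Consider fields $u,y\in\mathbb R^N$ and $\Phi\in\mathbb R$, depending on $(x,t)$, with invertible Jacobian $y_x$. For $\nu>0$ put

$$g=(y_x^Ty_x)^{-1},\qquad w=(y_x^T)^{-1}\nabla_x\Phi,\qquad\mathcal L=\partial_t+u\cdot\nabla_x-\nu\sum g^{ij}\partial_{x_i}\partial_{x_j}.$$

The system

$$\mathcal Lu=0,\qquad\mathcal Ly=w,\qquad\mathcal L\Phi=\tfrac12|w|^2\tag{14}$$

is parabolic in all space directions and keeps the exact inertial term $u\cdot\nabla u$. The reduction $y=x$, $u=\nabla\Phi$ is the potential Burgers equation. The reduction $u=-\tilde u\,(1,\dots,1)$ is the viscous example of [1], with $g^{ij}$ in place of $\delta^{ij}$.

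Take smooth initial data $u=u_0$, $y=x$, $\Phi=\Phi_0$, and put $B_0=u_0-\nabla\Phi_0$. Assume that $\nabla\Phi_0$ and $B_0(x)-Sx$ are bounded, where $S$ is a constant matrix with $S+S^T\ge0$. We seek smooth solutions for which $y(\cdot,t)$ is a diffeomorphism and $u,x,\Phi$ grow at most linearly in $y$, locally uniformly in $t$. Define

$$F_0(y,t)=\int\frac{e^{-|y-\sigma|^2/4\nu t-\Phi_0(\sigma)/2\nu}}{(4\pi\nu t)^{N/2}}\,d\sigma.$$

Let $\langle\cdot\rangle$ and $\operatorname{Cov}$ denote the mean and covariance for the probability density in $\sigma$ proportional to this integrand.

**Theorem 4.** *Such a solution exists on $[0,T)$ if and only if*

$$\det\big(2\nu I+\operatorname{Cov}(B_0(\sigma),\sigma)\big)\ne0\qquad\text{for all }y\text{ and }0<t<T.\tag{15}$$

*It is unique and is given by*

$$u=\langle u_0(\sigma)\rangle,\qquad x=\langle\sigma+tu_0(\sigma)\rangle,\qquad\Phi=-2\nu\log F_0.\tag{16}$$

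*It is global in each of the following cases:*

*(i) $B_0(x)=Sx$, which includes constant vorticity of any size;*

*(ii) $S=0$, $\Phi_0$ is bounded, and $\|B_0\|_{L^N}<c_N\nu e^{-\operatorname{osc}\Phi_0/\nu}$, where $c_N>0$ depends only on $N$.*

*Proof.* In the coordinates $(y,t)$ we have $w=\nabla_y\Phi$ and $\mathcal L=\partial_t+(\mathcal Ly)\cdot\nabla_y-\nu\Delta_y$. Put $\mathcal L'=\partial_t+w\cdot\nabla_y-\nu\Delta_y$. Since $\mathcal Lx=u$ and $x_y$ is invertible, $\mathcal Ly=w$ is equivalent to $\mathcal L'x=u$. So (14) is equivalent to

$$\mathcal L'u=0,\qquad\mathcal L'(x-tu)=0,\qquad\mathcal L'\Phi=\tfrac12|w|^2.$$

The last equation says that $E=e^{-\Phi/2\nu}$ solves the heat equation in $y$. In that case $E\,\mathcal L'h=(\partial_t-\nu\Delta_y)(Eh)$ for every $h$. Thus (14) holds exactly when $F=E\,(1,u,x-tu)$ solves the heat equation. This is the case $Q_j=\partial_{x_j}$, $Q_{N+1}=\partial_t-\nu\Delta_\lambda$ of Theorem 1, with graph $\lambda=y(x,t)$.

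In our class $F$ grows at most exponentially, so Tikhonov's uniqueness theorem gives (16). Integration by parts gives $\langle\sigma\rangle=y-t\langle\nabla\Phi_0\rangle$. Also $\nabla_y\langle h\rangle=\operatorname{Cov}(h,\sigma)/2\nu t$. Therefore

$$x=y+t\langle B_0\rangle,\qquad x_y=I+\operatorname{Cov}(B_0,\sigma)/2\nu,$$

and (15) is necessary.

Conversely, (16) gives $u=Sy+O(1)$, $\nabla_y\Phi=O(1)$ and $x=(I+tS)y+O(1)$, locally uniformly in $t$. The matrix $I+tS$ is invertible, so $y\mapsto x$ is proper. Under (15), Hadamard's theorem makes it a diffeomorphism, and (16) is a solution in the stated class.

In case (i), $\operatorname{Cov}(B_0,\sigma)=S\Sigma$ with $\Sigma=\operatorname{Cov}(\sigma,\sigma)>0$. If $(2\nu I+S\Sigma)e=0$, then $2\nu e^T\Sigma e+(\Sigma e)^TS(\Sigma e)=0$, and so $e=0$.

In case (ii), the probability density is at most $\kappa\mathcal K(y-\sigma)$, where $\mathcal K$ is the heat kernel and $\kappa=e^{\operatorname{osc}\Phi_0/2\nu}$. Let $N'$ be the exponent conjugate to $N$. Hölder's inequality gives

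$$\begin{aligned}\|\operatorname{Cov}(B_0,\sigma)\|&\le\langle|B_0||\sigma-y|\rangle+\langle|B_0|\rangle\langle|\sigma-y|\rangle\\&\le\kappa^2\|B_0\|_N\Big(\big\||\cdot|\mathcal K\big\|_{N'}+\|\mathcal K\|_{N'}\big\||\cdot|\mathcal K\big\|_1\Big).\end{aligned}$$

By scaling, the bracket is independent of $\nu t$. So the norm is below $2\nu$ when $c_N$ is small enough. $\Box$

Formula (16) is the Hopf–Cole average of the characteristics solution $u=u_0(\sigma)$, $x=\sigma+tu_0(\sigma)$. Diffusing particle labels such as $x-tu$ were used by Constantin [13]. A related Gaussian average appears in [14], where the averaged fields do not satisfy a closed local system.

Condition (15) can fail. For $\Phi_0=0$ and $u_0=(-A\sin x_1,0,\dots,0)$ we get $\det x_y=1-Ate^{-\nu t}\cos y_1$, which vanishes somewhere if $A\ge e\nu$.

**Example 2: multidimensional equation of KdV type.** Take $K=N_1=1$ and $z=(x,s,t)$, with

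$$Q_1=\partial_s,\qquad Q_2=\partial_t-V(\lambda)\cdot\partial_x-P(\partial_x),$$

and the closure $\phi^0=s$. Regularity means $u_s\ne0$. If $G_s=0$, then $\overline{G_{x_j}}=\delta_j\bar G$, where $\delta_j=\partial_{x_j}-(u_{x_j}/u_s)\partial_s$. So (5) reads

$$u_t=V(u)\cdot\nabla u-u_sP(\delta)s.$$

For $V=(u,0,\dots,0)$ and $P=-\sum a_{ijk}\partial_{x_i}\partial_{x_j}\partial_{x_k}$ this is

$$u_t-uu_{x_1}+u_s\sum a_{ijk}\,\delta_i\delta_j\Big(\frac{u_{x_k}}{u_s}\Big)=0.$$

It differs from the KdV example of [1] only by terms containing derivatives of $u_s$. By Theorem 1, all its smooth solutions with $u_s\ne0$ are given locally by the hodograph formula

$$s=\mathcal F\big(x+tV(u),u,t\big),\qquad\mathcal F_t=P\mathcal F,$$

where $P$ acts on the first argument.

## 4 Conclusions

The algorithm of [1] extends to arbitrary commuting scalar linear operators, and it gives all regular solutions of the resulting nonlinear systems. For the original first-order systems, Theorem 2 also describes the non-regular solutions. With a derivative-free closure, the systems are completely integrable in both senses. System (14) shows that this is compatible with vorticity and with viscosity in all space directions.

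Apart from Theorem 4, the results are local. Analyticity is required in Theorem 1 when one of $Q_1,\dots,Q_K$ has order greater than one. The scalar equation (13) remains unsolved: Section 2.2 shows that system (10) does not solve it, and makes no claim about other methods.
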